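\documentclass[prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{Multi-scaling and condensation in networks with arbitrary types of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A growing network whose nodes carry types can have a different scaling exponent for each type. Existing proofs need finitely many types, or an attractance between types that is very regular or of a special form. In this Letter we allow an arbitrary space of types and a measurable attractance, which may vanish or diverge. The exponents are given by the unique maximizer of a concave functional. Whenever this functional is not identically $-\infty$, we prove that the degree distribution and the law of the incoming neighborhoods converge almost surely. We obtain an exact criterion for the condensation of links on hubs and determine all attainable families of exponents. Condensation occurs even for a Gaussian attractance on a uniformly filled ball. We also show that the distribution of links over types need not converge, contrary to an earlier claim, and that without our hypothesis the degree distribution itself may oscillate forever.
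\end{abstract}
\maketitle

Many social, biological and technical networks have degree distributions close to a power law, $P(k)\sim k^{-\gamma}$. Barab\'asi and Albert (BA) \cite{BA} traced this to growth with preferential attachment, which gives $\gamma=3$. Bianconi and Barab\'asi \cite{BB} multiplied the degree of each node by a fitness. They found exponents that depend on the fitness, and a phase in which a positive fraction of the links condenses on the fittest nodes. Both findings have since been proved \cite{BCDR,DO}.

The appeal of a node, however, usually depends on who is choosing it. Yang and Zhao \cite{YZ} studied two types of nodes, with one attractance between equal types and another between unequal types. A mean-field calculation gave them one exponent for each type. Ferretti {\it et al.} \cite{FC,FCYMB} extended the mean-field picture to general features and spatial positions, where an effective fitness emerges and condensation may occur.

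The rigorous theory is narrower. Jordan \cite{J13} solved the case of finitely many types by means of a convex Lyapunov function. He also treated compact type spaces when the attractance is bounded below and has a Lipschitz logarithm, although we shall see that the convergence statement underlying that extension is false. On homogeneous spaces he showed that the BA law persists, even for some singular attractances \cite{J10}. Antunes {\it et al.} \cite{ABBP} found the local limit for finitely many types and left general type spaces open. Recent work on PageRank \cite{BHHL} and on sublinear attachment \cite{BBC} also assumes finitely many types. These results do not cover an attractance of finite range \cite{FFV}, or an inverse power of the distance \cite{MS}, when the density of nodes is not uniform.

In this Letter we solve the model without continuity, compactness, positivity or boundedness assumptions. The main idea is to follow the normalizing sum seen by a newcomer. This sum converges even when the distribution of links over types does not. Its limit is fixed by a variational principle, which remains valid when the mean-field equation has no solution.

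Let the types $X_1,X_2,\dots$ be independent samples from a probability $\mu$ on a standard Borel space $S$, and write $\av f=\int f\,d\mu$. The attractance of an old node of type $y$ for a newcomer of type $x$ is a measurable function $a(x,y)\ge0$. Node 1 starts with $m$ loops. Given $X_{n+1}=x$, node $n+1$ sends $m$ links independently, each to a node $v\le n$ with probability
\begin{equation}
\Pi_n(v|x)=\frac{a(x,X_v)k_v}{\sum_{u\le n}a(x,X_u)k_u},
\end{equation}
where $k_v$ is the degree at time $n$. If the denominator vanishes, the choice is uniform. We suppose that $\bar a(x)=\int a(x,y)\mu(dy)$ is positive and finite. Dividing $a$ by $\bar a$ does not alter the model, so we normalize $\bar a=1$. Put
\begin{equation}
Y_n=\frac1{mn}\sum_{v\le n}k_v\delta_{X_v},\qquad
g_n(x)=\int a(x,y)Y_n(dy).
\end{equation}
The measure $Y_n$ has total mass 2.

For a function $h\ge0$ let $\beta_h(y)=\int h(x)a(x,y)\mu(dx)$, and call $h$ admissible if $\beta_h\le1$ almost everywhere (a.e.). Then $\av h=\av{\beta_h}\le1$, so the concave functional
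\begin{equation}
J(h)=\av{\ln h}+\av{\ln(1-\beta_h)}
\end{equation}
is well defined in $[-\infty,0]$. Our only further hypothesis is
\begin{equation}
J(h)>-\infty\ \text{ for some admissible }h. \tag{H}
\end{equation}

Suppose that, before normalization, $\sup_y\int a(x,y)\mu(dx)=K<\infty$ and $\av{\ln\bar a}>-\infty$. Then $h=\bar a/2K$ verifies (H). This covers every measurable attractance lying between two positive constants. It covers $|x-y|^{-s}$ with $0<s<d$, for any bounded density on a bounded subset of $\mathbb R^d$. It also covers the indicator of ${\rm dist}(x,y)\le r$, for any $\mu$ on a compact metric space, because $\av{1/\bar a}$ is at most the number of balls of radius $r/2$ needed to cover the space.

{\it Theorem.} Under (H), $J$ has a maximizer $h$, unique up to null sets. Write $\beta=\beta_h$ and $\sigma=2-\av{1/(1-\beta)}$. Each limit below holds almost surely.

i) $\av{|1-hg_n|}\to0$.

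ii) For each $k\ge m$ and measurable $B\subset S$, the fraction of nodes with degree $k$ and type in $B$ tends to $\int_Bp_k(\beta)\,d\mu$, where
\begin{equation}
p_k(\beta)=\frac1{1+k\beta}\prod_{j=m}^{k-1}\frac{j\beta}{1+j\beta}. \label{pk}
\end{equation}
Thus type $y$ has the exponent $\gamma(y)=1+1/\beta(y)$. More generally, define the progeny of a node as the node together with all nodes that reach it along links directed from young to old. The empirical law of the progeny converges, in the sense of Eq.~(\ref{fringe}) below, to that of a branching process observed at an independent exponential time of mean 1. The root of this process has type law $\mu$. An individual of type $y$ with $j$ children bears a child with type in $dx$ at rate $(m+j)h(x)a(x,y)\mu(dx)$.

iii) The fraction of links condensed on hubs is
\begin{equation}
\lim_{K\to\infty}\lim_{n\to\infty}\frac1{mn}\sum_{v:\,k_v>K}k_v=\sigma. \label{cond}
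\end{equation}
If $\sigma>0$, then ${\rm ess\,sup}\,\beta=1$. Moreover, $\sigma=0$ if and only if the mean-field equation
\begin{equation}
\tilde h(x)\int\frac{a(x,y)}{1-\beta_{\tilde h}(y)}\,\mu(dy)=1\quad\text{a.e.} \label{mf}
\end{equation}
has a solution $\tilde h\geq0$ with $\beta_{\tilde h}<1$ a.e. Any such solution equals $h$.

To prove the theorem we need three preliminary facts. First, every degree is at least $m$, so $Y_n$ dominates the empirical law of the types. Apply the strong law of large numbers to the integrable variables $a(x,X_v)$, and then Fubini's theorem. Almost surely, for a.e. $x$,
\begin{equation}
\liminf_n g_n(x)\ge1,\qquad M_n(x):=\frac1n\max_{v\le n}a(x,X_v)\to0. \label{lln}
\end{equation}

The second fact is a standard device of stochastic approximation \cite{Pem}. Suppose that $x_{n+1}-x_n\le t_n/n+\xi_n$ for large $n$, where $\sum\xi_n$ converges and $t_n$ is bounded above. Then, for constants $L$ and $c>0$,
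\begin{equation}
\big[\,t_n\le-c\text{ for all large $n$ with }x_n>L\,\big]\ \Longrightarrow\ \limsup x_n\le L. \label{sa}
\end{equation}
Indeed, $x_j\le L$ infinitely often, since otherwise $x_n\to-\infty$. If $j$ is the last such time before $n$, then $x_n\le L+t_j/j+\sum_{i=j}^{n-1}\xi_i$, and $j\to\infty$ as $n\to\infty$.

The third fact is that the variational problem is stable. By (H) there is an admissible $q>0$ with $J(q)>-\infty$. Replacing $q$ by $\min(q,1)$, we may assume $q\le1$. Let $J^*$ be the supremum of $J$ over admissible functions bounded by 1, which is finite. We claim that for each $\eta\in(0,1)$ there is $\kappa\in(0,\eta]$ such that all measurable $u,c:S\to[0,1]$ satisfy
\begin{equation}
\av{(\beta_u+c-1)_+}\le\kappa\ \Longrightarrow\ \av{\ln u}+\av{\ln c}\le J^*+\eta. \label{usc}
\end{equation}
If not, take counterexamples with $\kappa\to0$ and a subsequential weak limit $(u,c)$ in $L^2(\mu)^2$. For each set $B$, the quantity $\int_B\beta_u\,d\mu$ is the integral of $u$ against the bounded function $\int_Ba(\cdot,y)\mu(dy)$. It therefore passes to the limit, and $\beta_u+c\le1$ a.e. The functional $\av{\ln u}+\av{\ln c}$ is concave, and it is upper semicontinuous in norm by Fatou's lemma. Hence it is weakly upper semicontinuous. This gives $J(u)\ge J^*+\eta$, a contradiction. The same argument, applied to a maximizing sequence with $c=1-\beta_u$, shows that $J^*$ is attained.

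We now prove i). For the moment let $h$ be any admissible function with $J(h)>-\infty$. Deleting a null set of types, we may assume $\beta_h,\beta_q\le1$ everywhere. Fix $\eta$ and $\kappa$ as in (\ref{usc}), and put $\epsilon=\kappa^2/64$. Since $\ln q$ is integrable, we can choose $\zeta\in(0,1)$ with
\begin{equation}
\av{\ln(1+\zeta/q)}\le\epsilon. \label{zeta}
\end{equation}

Write ${\rm osc}_C$ for the supremum minus the infimum over $C$. There is a finite partition of $S$ into cells $C$ such that
\begin{equation}
{\rm osc}_C\,\beta_h\le\epsilon\ \text{ for all }C,\qquad
\sum_C\mu(C)\,{\rm osc}_C\,\beta_u\le2\epsilon\ \text{ whenever }0\le u\le q/\zeta. \label{part}
\end{equation}
To build it, note that $y\mapsto q(\cdot)a(\cdot,y)$ is a measurable map into the separable space $L^1(\mu)$. So finitely many cells, each with an image of diameter at most $\epsilon\zeta$, cover all but a remainder of mass at most $\epsilon\zeta$. The oscillation of $\beta_u$ is at most $\epsilon$ on these cells and at most $1/\zeta$ on the remainder. Refine this partition according to the value of $\beta_h$, and discard null cells.

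Define
\begin{equation}
u_n=\frac{q}{qg_n+\zeta},\qquad b_n=\beta_{u_n},\qquad
c_n=\frac{\mu(C)}{Y_n(C)}\ \text{ on }C,\qquad
E_n=\av{\ln u_n}+\av{\ln c_n}.
\end{equation}
Then $u_n\le q/\zeta$, $b_n\le1/\zeta$ and $c_n\le1+o(1)$. Since $\av{qg_n}=\int\beta_q\,dY_n\le2$, the quantity $E_n$ is finite for large $n$. It is a regularized, coarse-grained form of Jordan's Lyapunov function \cite{J13}. The functional $J$ plays the role of its convex dual, as in the theory of mixture likelihoods \cite{Lin}. We shall show that $E_n$ drifts downward whenever it is appreciably above $J^*$.

If node $n+1$ links to $V_1,\dots,V_m$, the exact growth equation is
\begin{equation}
(n+1)Y_{n+1}=nY_n+W_n,\qquad W_n=\delta_{X_{n+1}}+\frac1m\sum_{j=1}^m\delta_{X_{V_j}}. \label{grow}
\end{equation}
Let $\mathbb E_n$ denote expectation given the network at time $n$. Since $u_ng_n\le1$, every $f\ge0$ satisfies
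\begin{equation}
\mathbb E_n\int f\,dW_n\ge\av f+\int fb_n\,dY_n. \label{drift}
\end{equation}
Equation (\ref{grow}) also gives
\[
\frac{u_n(x)}{u_{n+1}(x)}\ge\frac n{n+1}\Big[1+\frac{u_n(x)}n\int a(x,y)W_n(dy)\Big],\qquad
\frac{c_n}{c_{n+1}}=\frac n{n+1}\Big[1+\frac{W_n(C)}{nY_n(C)}\Big]\ \text{ on }C.
\]
Take logarithms and integrate against $\mu$. In the first relation use Jensen's inequality for the probability $W_n/2$. In the second expand the logarithm, which is allowed because $\liminf Y_n(C)\ge\mu(C)>0$. The result is
\begin{equation}
E_n-E_{n+1}\ge\frac1n\Big[\int(f_n+c_n)\,dW_n-2\Big]-O(n^{-2}),\qquad
f_n(y)=\frac n2\int\ln\Big(1+\frac{2u_n(x)a(x,y)}n\Big)\mu(dx). \label{step}
\end{equation}

We have $0\le f_n\le b_n$, and the difference is negligible even when $a$ is unbounded. Indeed, $1-z^{-1}\ln(1+z)\le\min(1,z)$, while $u_n\le1/\zeta$ and $u_ng_n\le1$. Therefore
\begin{equation}
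\av{b_n-f_n}\le\iint\frac a\zeta\min\Big(1,\frac{2a}{\zeta n}\Big)d\mu\,d\mu\to0,\qquad
\int(b_n-f_n)\,dY_n\le\av{\min(1,2M_n/\zeta)}\to0, \label{err}
\end{equation}
by dominated convergence and (\ref{lln}).

Next we separate the noise. For large $n$ we have $c_n=\min(c_n,2)$. The variables $Z_n=\int[f_n+\min(c_n,2)]\,dW_n$ are uniformly bounded. So the martingale with increments $\xi_n=(\mathbb E_nZ_n-Z_n)/n$ is bounded in $L^2$, and $\sum\xi_n$ converges almost surely. Combining (\ref{drift})--(\ref{err}), we get
\begin{equation}
E_{n+1}-E_n\le\frac{-T_n+o(1)}n+\xi_n,\qquad
T_n=\av{b_n+c_n}+\int(b_n+c_n)b_n\,dY_n-2. \label{Tn}
\end{equation}

The drift $T_n$ is almost a perfect square. The measures $\mu$ and $c_nY_n$ give the same mass to each cell, so (\ref{part}) implies
\[
\av{b_n+c_n}\ge\int(b_n+c_n)c_n\,dY_n-2\epsilon.
\]
We also have $\int c_n\,dY_n=1$ and $\int b_n\,dY_n=1-\theta_n$, where $\theta_n=\av{\zeta/(qg_n+\zeta)}$. By (\ref{lln}) and (\ref{zeta}), $\limsup\theta_n\le\av{\zeta/(q+\zeta)}\le\epsilon$. Hence
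\begin{equation}
T_n\ge\int(b_n+c_n)^2dY_n-2-2\epsilon=D_n-2\theta_n-2\epsilon\ge D_n-4\epsilon-o(1),\qquad
D_n=\int(b_n+c_n-1)^2dY_n. \label{square}
\end{equation}
The same comparison of measures, followed by the Cauchy--Schwarz inequality and $\int c_n^2\,dY_n=\av{c_n}\le2$, gives
\begin{equation}
\av{|b_n+c_n-1|}\le\sqrt{2D_n}+2\epsilon. \label{viol}
\end{equation}

Truncate $u_n$ and $c_n$ at 1. This does not increase $\av{(\beta_{u_n}+c_n-1)_+}$. It changes $E_n$ by $o(1)$, because $u_n\le\min(1/\zeta,1/g_n)$, $c_n\le1+o(1)$, and (\ref{lln}) holds. So if $n$ is large and $E_n>J^*+2\eta$, then (\ref{usc}) and (\ref{viol}) force $\sqrt{2D_n}+2\epsilon>\kappa$. This implies $D_n>\kappa^2/8=8\epsilon$. Now (\ref{Tn}), (\ref{square}) and (\ref{sa}) yield
\begin{equation}
\limsup E_n\le J^*+2\eta. \label{En}
\end{equation}

It remains to convert this bound into the convergence of $g_n$. Put $r_n=h\max(g_n,1)$ and $r_n'=(1-\beta_h)/c_n$. By (\ref{lln}) and dominated convergence, $\av{r_n}=\int\beta_h\,dY_n+o(1)$. By (\ref{part}), $\av{r_n'}\le\int(1-\beta_h)\,dY_n+2\epsilon$. Using also $1/u_n\le\max(g_n,1)(1+\zeta/q)$ and (\ref{zeta}), we find
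\[
\av{r_n+r_n'}\le2+2\epsilon+o(1),\qquad
\av{\ln r_n+\ln r_n'}\ge J(h)-E_n-\epsilon.
\]
Let $\Lambda(r)=r-1-\ln r\ge0$. Subtracting the two inequalities and dropping $\av{\Lambda(r_n')}$ gives $\av{\Lambda(r_n)}\le E_n-J(h)+3\epsilon+o(1)$. The function $r_n$ does not depend on $\eta$, $\zeta$ or the partition. We may therefore use (\ref{En}) and let $\eta\to0$ along a sequence:
\begin{equation}
0\le\limsup\av{\Lambda(r_n)}\le J^*-J(h).
\end{equation}
Thus $J^*$ is the maximum of $J$ over all admissible functions. For any maximizer, $\av{\Lambda(r_n)}\to0$. Outside any neighborhood of 1, $\Lambda(r)$ is bounded below by a positive multiple of $|r-1|$, so $\av{|r_n-1|}\to0$. Finally, $\av{|r_n-hg_n|}=\av{h(1-g_n)_+}\to0$. This proves i). It also proves uniqueness, since $g_n$ converges in measure to the reciprocal of every maximizer.

We turn to ii), with $h$ now the maximizer. The identity
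\begin{equation}
\sum_v\Big|\Pi_n(v|x)-\frac{h(x)a(x,X_v)k_v}{mn}\Big|=|1-h(x)g_n(x)| \label{tv}
\end{equation}
holds also when $g_n(x)=0$. Together with i), it lets us replace the attachment rule by a linear one.

A shape $\tau$ of size $l$ assigns a parent $\pi(i)<i$ to each $i=2,\dots,l$. A node $v\ge2$ has shape $\tau$ if its progeny is $v=v_1<\dots<v_l$ and each $v_i$ with $i\ge2$ sends exactly one link into the progeny, ending at $v_{\pi(i)}$. The degree of $v_i$ is then $k_i^\tau=m+|\pi^{-1}(i)|$. For bounded measurable $\phi\ge0$ on $S^l$, let $nN_n^\tau(\phi)$ be the sum of $\phi(X_{v_1},\dots,X_{v_l})$ over the nodes of shape $\tau$. Let $Q^\tau(\phi)$ be the corresponding expectation for the root of the stopped branching process. We claim that, for each $\tau$ and $\phi$,
\begin{equation}
N_n^\tau(\phi)\to Q^\tau(\phi)\quad\text{almost surely}. \label{fringe}
\end{equation}

Let $\tau'$ be $\tau$ without its last node, and define the bounded functions
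\[
\lambda=\sum_{i\le l}k_i^\tau\beta(y_i),\qquad
\phi'(y_1,\dots,y_{l-1})=(k^\tau_{\pi(l)}-1)\int\phi(y_1,\dots,y_{l-1},x)h(x)a(x,y_{\pi(l)})\mu(dx).
\]
In shape $\tau$ the branching process gives birth at total rate $\lambda$ and is stopped at rate 1. Hence $Q^\tau((1+\lambda)\phi)=Q^{\tau'}(\phi')$. For the network we have the parallel relation
\begin{equation}
\mathbb E_n\big[(n+1)N_{n+1}^\tau(\phi)-nN_n^\tau(\phi)\big]=N_n^{\tau'}(\phi')-N_n^\tau(\lambda\phi)+o(1). \label{rate}
\end{equation}
For $l=1$, both $Q^{\tau'}(\phi')$ and $N_n^{\tau'}(\phi')$ are read as $\av\phi$.

To verify (\ref{rate}), note that a node lies in at most $R=1+m+\dots+m^{l-1}$ progenies of shape $\tau$ or $\tau'$, since it reaches their roots in fewer than $l$ steps. The increment in (\ref{rate}) is therefore bounded. Given $x$, the probability that two new links enter the same such progeny is at most $\min\{1,m^2lR(m+l)M_n(x)/g_n(x)\}$, read as 1 if $g_n(x)=0$. Its $\mu$-average tends to zero by (\ref{lln}). Outside this event the $m$ links contribute additively, and (\ref{tv}) gives (\ref{rate}).

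We now argue by induction on $l$, so that $N_n^{\tau'}(\phi')\to\alpha:=Q^{\tau'}(\phi')$. Then
\[
N_{n+1}^\tau(\phi)-N_n^\tau(\phi)=\frac{\alpha-N_n^\tau((1+\lambda)\phi)+o(1)}{n+1}+\xi_n',
\]
where $\sum\xi_n'$ is a convergent martingale. Suppose first that $\phi$ is supported where $\lambda_0\le\lambda\le\lambda_0+\epsilon$. Apply (\ref{sa}) to $\pm N_n^\tau(\phi)$. All limit points of $N_n^\tau(\phi)$ then lie between $\alpha/(1+\lambda_0+\epsilon)$ and $\alpha/(1+\lambda_0)$, and so does $Q^\tau(\phi)$. A general $\phi$ is a finite sum of such pieces, so its limit points agree with $Q^\tau(\phi)$ within a factor $1+\epsilon$. Letting $\epsilon\to0$ proves (\ref{fringe}).

Since $\lambda\le(m+1)l$, the branching process does not explode, and $\sum_\tau Q^\tau(1)=1$. No mass escapes to large shapes, so (\ref{fringe}) may be summed over $\tau$. The degree of a root of type $y$ jumps from $j$ to $j+1$ at rate $j\beta(y)$ until it is stopped at rate 1. This gives (\ref{pk}) and proves ii).

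For iii), put $w=1/(1-\beta)$, which is finite a.e. because $J(h)$ is finite. The mean degree of a root of given type is $\sum_kkp_k(\beta)=\int_0^\infty me^{\beta t}e^{-t}dt=mw$. By ii), the nodes of degree at most $K$ contribute $\av{fw}$ to $\int f\,dY_n$ when $n\to\infty$ and then $K\to\infty$, for any bounded $f\ge0$. The choice $f=1$ gives (\ref{cond}), and in particular $\av w\le2$. For $f=1-\beta$ these nodes contribute 1. By i), this is the whole limit of $\int(1-\beta)\,dY_n=2-\av{hg_n}$. The hubs thus contribute nothing, so $\sigma(1-{\rm ess\,sup}\,\beta)=0$.

Let $F(x)$ be the left side of (\ref{mf}) evaluated at $h$. The function $h(1-t1_B)$ is admissible for $0<t<1$, so
\[
\mu(B)\ln(1-t)+\av{\ln(1+tw\beta_{h1_B})}\le0.
\]
Dividing by $t$ and letting $t\to0$ gives $\int_BF\,d\mu\le\mu(B)$ for every $B$. Hence $F\le1$ a.e. Since $\av F=\av{\beta w}=1-\sigma$, the maximizer solves (\ref{mf}) exactly when $\sigma=0$. Conversely, let $\tilde h$ solve (\ref{mf}) and put $\tilde w=1/(1-\beta_{\tilde h})$. Then $\av{h/\tilde h}=\av{\beta\tilde w}$ and $\av{\beta_{\tilde h}\tilde w}=1$, so
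\[
\av{h/\tilde h}+\av{(1-\beta)\tilde w}=\av{\tilde w}=2.
\]
The inequality $\ln r\le r-1$ now gives $J(h)\le J(\tilde h)$, whence $\tilde h=h$. This completes the proof of the theorem.

We next ask which exponents can be produced by adjusting the attractance. The definition of $\sigma$ can be written as the sum rule
\begin{equation}
\Big\langle\frac1{\gamma-2}\Big\rangle=1-\sigma. \label{sum}
\end{equation}
A measurable function $\gamma:S\to(2,\infty]$ is produced by some attractance satisfying (H) if and only if either $\av{1/(\gamma-2)}=1$, or $\av{1/(\gamma-2)}<1$ and ${\rm ess\,inf}\,\gamma=2$. Necessity follows from iii). For sufficiency put $b=1/(\gamma-1)$ and take the fitness model $a(x,y)=b(y)/\av b$. By Jensen's inequality its maximizer is a constant $z\av b$, and
\[
J(z\av b)-J(\av b)=\ln z+\Big\langle\ln\frac{1-zb}{1-b}\Big\rangle\le(z-1)\Big(1-\Big\langle\frac b{1-b}\Big\rangle\Big).
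\]
The right side vanishes in the first case. In the second it is nonpositive, because admissibility forces $z\le1$. So $z=1$ and $\beta=b$. In particular, the limiting joint law of degree and type of any network satisfying (H) is also that of a fitness model.

The whole network has a scaling exponent as well. By (\ref{pk}), the limiting fraction of nodes with degree at least $k$ is $\av{\prod_{j=m}^{k-1}j\beta/(1+j\beta)}$. The product increases with $\beta$ and is of order $k^{-1/\beta}$. The fraction therefore equals $k^{1-\gamma_{\min}+o(1)}$, where $\gamma_{\min}={\rm ess\,inf}\,\gamma$. The loss of overall scaling noted in Ref.~\cite{YZ} thus concerns only the corrections to this leading power.

By (\ref{sum}) and iii), we always have $2\le\gamma_{\min}\le3$, and $\gamma_{\min}=3$ requires $\beta=1/2$ a.e. By (\ref{mf}), this happens exactly when $\int a(x,y)\mu(dx)=1$ for a.e. $y$. Thus the BA law holds if and only if the normalized attractance is doubly stochastic, as on the homogeneous spaces of Ref.~\cite{J10}. Every other attractance satisfying (H) gives a strictly heavier tail.

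With finitely many types $\max\beta<1$, so $\sigma=0$ and we recover the known exponents \cite{YZ,J13}. As a check, Ref.~\cite{YZ} quotes $(\gamma_A,\gamma_B)=(2.95,4.06)$ and $(3.96,2.18)$ when 90\% of the nodes have type A. The left side of (\ref{sum}) is then 0.996 and 1.015, which is 1 to the accuracy of the quoted digits.

With a continuum of types, geometry alone can cause condensation. Let $\mu$ be uniform on the unit ball of $\mathbb R^d$, and let the attractance before normalization be $e^{-t|x-y|^2}$. Then $\beta(y)=\int e^{-t|x-y|^2}\rho(dx)$ for a finite measure $\rho$ on the ball, and $\rho$ is rotation invariant because $h$ is unique. This function is smooth on $\mathbb R^d$, attains its maximum in the ball, and is at most 1. If it equals 1 at some $y_0$, then $1-\beta(y)=O(|y-y_0|^2)$. For $d\le2$ this contradicts $\av w\le2$, so there is no condensation.

Now let $d\ge3$ and $t=d/4$. The average of $e^{2tx\cdot y}$ over the directions of $x$ is at most $e^{2t^2|y|^2/d}$, because a coordinate of a uniform unit vector has $2j$-th moment at most $(2j-1)!!/d^j$. Hence $\beta(y)\le\beta(0)e^{-d|y|^2/8}\le e^{-d|y|^2/8}$, and
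\begin{equation}
1-\sigma\le\Big\langle\frac1{e^{d|y|^2/8}-1}\Big\rangle\le\frac8d\av{|y|^{-2}}=\frac8{d-2}.
\end{equation}
For $d\ge11$, a fraction at least $(d-10)/(d-2)$ of the links condenses, although the space is flat, the density is uniform, and the attractance is smooth and symmetric.

Finally we examine the limits of the theorem. For $|x-y|^{-s}$ the threshold $s=d$ is sharp. Jordan and Wade \cite{JW} proved a stretched exponential upper bound on the degree tail for $s>d$, with $m=1$ and a density bounded above and below on a convex body. We add two examples of non-convergence, which share one construction.

Take types $z_0,z_1,\dots$ with masses $\mu_j>0$, where $\mu_0$ is the mass left over by the others. Let model $i$ be obtained by moving all the masses with $j>i$ to $z_0$. It has finitely many types, so $\sigma=0$ and $Y_n(\{z_j\})$ tends to $y_j=\mu_j/(1-\beta_j)$, where $\beta_j=\beta(z_j)$ and $\mu_0$ is adjusted accordingly. Suppose that, whenever $\mu_1,\mu_2,\dots$ obey given upper bounds, some statistic has a limit above $L_+$ in model $i$ for even $i\geq2$, and below $L_-<L_+$ for odd $i$. Having chosen $\mu_1,\dots,\mu_i$, pick $n_i>n_{i-1}$ so that the relevant inequality holds in model $i$ at time $n_i$ with probability at least $1-2^{-i}$. Then require $\mu_j\le2^{-j}/n_i$ for all $j>i$. The full model can be coupled to agree with model $i$ up to time $n_i$ with probability at least $1-2^{-i}$. By the Borel--Cantelli lemma, the statistic almost surely fails to converge in the full model.

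In the first example $S=\{y\in\mathbb R:1/10\le|y|\le1\}$ and $a(x,y)\propto|y|$. Take $z_0=1/10$, and for $j\ge1$ take $z_j=(-1)^j(1-2^{-j})$ and $\mu_j\le4^{-j}/20$. In model $i$, $\beta_j$ is proportional to $|z_j|$ and $\beta_i<1$. The limiting fraction of links received by a type $z_j$ with $j<i$ is therefore
\[
\frac{\mu_j\beta_j}{1-\beta_j}\le\frac{\mu_j|z_j|}{|z_i|-|z_j|}.
\]
These fractions sum to at most $1/4+\sum_{j\ge1}2^{j+1}\mu_j\le0.35$, so $z_i$ receives at least 65\% of the links. In the full model the share of the positive types is thus infinitely often above 0.6 and infinitely often below 0.4. Hence $Y_n$ has no weak limit, although (H) holds and the degree distribution converges.

Here $S$ is compact and $\ln a$ is Lipschitz, so this contradicts part 1 of Theorem 1 in the arXiv version of Ref.~\cite{J13}. The proof there uses a bound that requires an auxiliary class to have mass at least $1/2$, whereas that mass is only known to be at most $1/2$. The finite-type theorem of that paper is unaffected. It also shows that our example works for any connected initial graph whose nodes have type $z_0$.

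The second example shows that (H) cannot be omitted, even when $0<\bar a<\infty$. Let $m=1$ and $\mu_j\le200^{-j}$ for $j\ge1$. As part of its type, each node also carries an independent fair coin. A newcomer with heads gives $z_j$ the attractance $100^j$. One with tails gives it the attractance $e_j$, equal to 1 for even $j$ and 0 for odd $j$. In model $i$, Eq.~(\ref{mf}) reads
\[
\beta_j=100^js+e_jt,\qquad s\sum_j100^jy_j=t\sum_je_jy_j=\frac12.
\]
Since $\beta_i<1$ and $\sum_jy_j=2$, we have $s<100^{-i}$ and $s\sum_{j<i}100^jy_j\le0.02$. The odd types have total mass $y_{\rm odd}=\sum_{j\ \rm odd}(\mu_j+100^jsy_j)$. This is at most 0.03 for even $i$ and at least 0.48 for odd $i$. As $t=1/(4-2y_{\rm odd})$, we get $\beta_0<0.26$ and $\beta_0>0.32$, respectively. The limiting fraction $\av{1/(1+\beta)}$ of nodes of degree one is then above 0.78 for even $i$ and below 0.77 for odd $i$. In the full model the degree distribution therefore oscillates forever.

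In summary, one concave variational problem determines the degrees and incoming neighborhoods of a preferential attachment network with arbitrary types. Two conclusions follow under (H). i) The mean-field equation gives the correct exponents whenever it has a solution. When it has none, links condense on hubs, and the variational problem gives both the exponents and the condensed fraction. ii) The exponents are restricted only by the sum rule (\ref{sum}), in which a deficit is possible only if $\gamma_{\min}=2$. We have assumed linear attachment and a fixed $m$, and we do not claim that (H) is necessary for convergence. The rate of convergence and the undirected local limit remain to be found.

\end{document}
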